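\documentclass[prb,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Disordered $\mathbb{Z}_2$ Skin Channels and Genuine Loschmidt Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dynamical $\mathbb{Z}_2$ skin channels of non-Hermitian chains with anomalous time-reversal symmetry (ATRS) survive disorder, and that their Loschmidt cusps (LCs) become genuine singularities. The results hold for any finite-range multiband chain whose most amplified Bloch states form one nondegenerate moving Kramers pair, for any sufficiently weak ATRS-preserving disorder, and for generic localized initial states. On a ring of $N$ cells at time $t=N\tau$, with $\tau$ above a fixed threshold, the Loschmidt rate function converges almost surely to a nonrandom function, which we express through one complex Lyapunov exponent. This function has infinitely many cusps, each an accumulation point of Fisher zeros. For the clean symplectic Hatano-Nelson model we obtain it in closed form for all $\tau>0$. An arbitrarily weak reciprocal perturbation that breaks ATRS can remove every cusp.
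\end{abstract}
\maketitle

\section{Introduction}
The $\mathbb{Z}_2$ skin effect is the version of the non-Hermitian skin effect \cite{yao} that is protected by ATRS \cite{ksus,okss,kos}. In clean chains, skin-driven wavepackets are described by saddle points at complex momenta \cite{longhi19,yangfang,xue}. Without translation symmetry, wavepackets have been studied in Hatano-Nelson (HN) chains \cite{hn,spring,shang} and in a solvable quasiperiodic model \cite{longhi21}. For disordered chains with ATRS, Kawabata and Ryu found bidirectional delocalization of stationary waves from scaling equations and transfer-matrix numerics \cite{kr}.

Fu recently showed that a wavepacket in a clean chain with ATRS splits into two counterpropagating $\mathbb{Z}_2$ skin channels \cite{fu}. That derivation uses Bloch momenta, Kramers-paired Gaussian initial states, and an additional condition, such as broken pseudo-Hermiticity, to suppress interband interference. On a ring, the channels produce revivals and effective LCs. These cusps were observed numerically at finite size, and their spacing was estimated semiclassically. Their times grow with the system size, unlike those of dynamical quantum phase transitions (DQPTs) \cite{heyl,as}, including the recent non-Bloch ones \cite{yang26}. This leaves open whether the channels persist once momentum is not conserved, and whether the cusps are singular in any limit.

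In this paper, we answer both questions affirmatively. We show that ATRS decouples the two channels exactly in every weakly disordered sample, and we derive the long-time wave function with a uniform error bound. No second symmetry or special wavepacket is needed. We then compute the Loschmidt rate function as $N\to\infty$ at fixed $t/N$ and prove that it is nonanalytic. The decoupling is a complex-energy counterpart of the perfectly conducting channel of Hermitian symplectic wires \cite{ando,sadel,bal}. The main text states the results, and the Supplemental Material (SM) below contains the proofs.

\section{Revisiting ATRS and the $\mathbb{Z}_2$ invariant}
We consider $H=H_0+V$ on a chain with finitely many orbitals per cell. Here $H_0$ is translation invariant, with Bloch matrix $H_0(k)=\sum_rH_0(0,r)e^{ikr}$. Both terms have hopping range at most $R$, and both obey ATRS,
\begin{equation}\label{atrs}
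\T H(y,x)^T\T^{-1}=H(x,y),\qquad \T\T^*=-1,
\end{equation}
with $\T$ unitary. The perturbation $V$ may be non-Hermitian and may mix all orbitals. Its strength is $\varepsilon=\sup_{x,y}\|V(x,y)\|$. We make two assumptions.

\emph{(A) Dominant pair.} The largest imaginary part $\gamma_0$ in the Bloch spectrum is attained only at $k=\pm k_*$, at each by a single algebraically simple eigenvalue $E_*$. The band $\mathcal E(k)$ through $(k_*,E_*)$ has $v_0=\mathcal E'(k_*)>0$ and $\im\mathcal E''(k_*)<0$.

The velocity $v_0$ is automatically real, and its sign only fixes the labeling of $\pm k_*$. The rest of the spectrum is unrestricted and may contain exceptional points. Assumption (A) forces the $\mathbb{Z}_2$ invariant to be $\nu=1$ just below $E_*$ (Sec.~\ref{s1}). We write $p(E)$ for the local inverse of $\mathcal E(k)$, and $u^\pm(E)$ for the eigenvectors of $H_0(\pm p(E))$ with eigenvalue $E$.

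\emph{(B) Initial state.} The initial state $f$ decays exponentially. With $\hat f(k)=\sum_xe^{-ikx}f(x)$, and with $P_\pm$ the spectral projectors of $H_0(\pm k_*)$ at $E_*$,
\begin{equation}
P_\pm\hat f(\pm k_*)\neq0,\quad
\sum_\pm\hat f(\pm k_*)^\dagger P_\pm\hat f(\pm k_*)\neq0 .
\end{equation}
These inequalities hold for generic $f$.

ATRS enters through a conserved form. Let $\Theta_n$ project onto $x\ge n$, and define
\begin{align}
(\phi,\psi)&=\sum_x\phi(x)^T\T^{-1}\psi(x),\nonumber\\
W(\phi,\psi)&=(\phi,[H,\Theta_n]\psi).\label{wronskian}
\end{align}
For two solutions at the same energy, $W$ does not depend on $n$. Because $\T\T^*=-1$, it is \emph{symmetric}, whereas an ordinary Wronskian is antisymmetric. Near $E_*$, the solutions that grow slowly in both directions form a two-dimensional space. A nondegenerate symmetric form on such a space has exactly two null lines, on which $W(\phi,\phi)=0$. Conservation of $W$ prevents a wave from leaving its null line, and the two lines become the two channels.

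\section{Dynamical $\mathbb{Z}_2$ skin channels with disorder}
We first treat one arbitrary sample on the infinite chain, with $\psi(t)=e^{-iHt}f$.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (A) and (B). There are positive constants $\varepsilon_0,\eta,c,C$ and a neighborhood $Q$ of $E_*$, depending only on $H_0$, $R$, and $f$, such that the following holds for every $V$ obeying ATRS with $\varepsilon\le\varepsilon_0$.}

\emph{(i) For $E\in Q$, the equation $H\phi=E\phi$ has exact solutions}
\begin{equation}\label{waves}
\phi^\pm(x)=e^{\pm ixK_x(E)}u_x^\pm(E).
\end{equation}
\emph{Here $K_x$ is the mean of local momenta $k_n(E)=p(E)+O(\varepsilon)$ over the bonds $(n,n+1)$ between $0$ and $x$, and $u_x^\pm=u^\pm+O(\varepsilon)$. All these functions are analytic in $E$.}

\emph{(ii) If $t\ge1$ and $\big||x|/t-v_0\big|\le\eta$, then}
\begin{equation}\label{channel}
\psi(x,t)=\frac{e^{i|x|K_x(E)-iEt}}{\sqrt{-2\pi i|x|K_x''(E)}}
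\left[A^\pm u_x^\pm+O(t^{-1})\right].
\end{equation}
\emph{The sign is that of $x$, and $E$ is the unique root of $|x|K_x'(E)=t$ in $Q$. The coefficients $A^\pm=\pm p'(E)(\phi^\mp,f)$ are bounded away from zero. For all other $x$,}
\begin{equation}\label{outside}
\|\psi(x,t)\|\le Ce^{\gamma_0t-c(t+|x|)}.
\end{equation}
\emph{All error bounds are uniform in $V$, $x$, and $t$.}
\medskip

Equation~\eqref{waves} holds to all orders in $V$ and at all distances. Thus Eq.~\eqref{channel} is not limited to times shorter than a scattering time. The same $k_n$ appear in both channels.

Now let the cell variables $\omega_x=\{V(x,x+r)\}_{0\le r\le R}$, which determine $V$ through Eq.~\eqref{atrs}, form a stationary ergodic sequence. This covers independent, correlated, and quasiperiodic disorder, as well as $V=0$. Then $K_x$ converges almost surely to the disorder average
\begin{equation}
\kappa(E)=\overline{k_n(E)},
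\end{equation}
so $-i\kappa$ is a complex Lyapunov exponent. For a ray velocity $w$ with $|w-v_0|\le\eta$, define $E_w$ and $\Lambda(w)$ by
\begin{equation}\label{Lambda}
w\kappa'(E_w)=1,\qquad \Lambda(w)=\im[E_w-w\kappa(E_w)].
\end{equation}
The function $\Lambda$ is real analytic with $\Lambda''<0$. It attains its maximum $\gamma=\gamma_0+O(\varepsilon)$ at $v=v_0+O(\varepsilon)$. Theorem 1 gives, almost surely and uniformly in this velocity window,
\begin{equation}\label{ldp}
\|\psi(x,t)\|=e^{t\Lambda(|x|/t)+o(t)}.
\end{equation}
For $V=0$, $\Lambda$ is the velocity-dependent exponent of Ref.~\cite{longhi19}.

The two channels therefore move at exactly opposite, nonrandom velocities $\pm v$ and grow at exactly the same rate $\gamma$. Equal rates need not mean equal weights. The channels cross different parts of the sample, and Eq.~\eqref{ldp} fixes their ratio only up to $e^{o(t)}$.

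\section{Skin-driven quantum revivals and genuine LCs}
We form a ring from the cell variables $\omega_x$ with $-N/2<x\le N/2$ and start from $\Psi(x,0)=\sum_mf(x+mN)$. As in Ref.~\cite{fu}, we use the self-normalized rate function
\begin{align}
\mathcal G_N(t)&=\braket{\Psi(0)|\Psi(t)},\nonumber\\
\lambda_N(t)&=-\frac1N\log\frac{|\mathcal G_N(t)|^2}{\|\Psi(0)\|^2\|\Psi(t)\|^2}.
\end{align}
The amplitude $\mathcal G_N$ is a sum over worldline winding numbers, in the language of Refs.~\cite{fu,hu}. After $m$ full turns, both channels have crossed the same bonds and acquired the same exponential factor. The remaining competition is between different $m$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (A), (B), and stationary ergodic ATRS disorder with $\varepsilon\le\varepsilon_0$. There is a $\tau_{\min}$, depending only on $H_0$, $R$, and $f$, such that the following holds with probability one in the range $\tau\ge\tau_{\min}$.}

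\emph{(i) Each interval $m/v<\tau<(m+1)/v$ contains exactly one solution $\tau_m$ of}
\begin{equation}\label{tie}
\Lambda(m/\tau)=\Lambda\big((m+1)/\tau\big).
\end{equation}
\emph{For all $\tau$ other than the $\tau_m$, $\lambda_N(N\tau)$ converges as $N\to\infty$ to}
\begin{equation}\label{rate}
\lambda(\tau)=2\tau\Big[\gamma-\max_{j=\lfloor v\tau\rfloor,\lfloor v\tau\rfloor+1}\Lambda(j/\tau)\Big].
\end{equation}

\emph{(ii) This function vanishes exactly at the revivals $\tau=m/v$. It is real analytic except at the $\tau_m$, where}
\begin{equation}\label{jump}
\lambda'(\tau_m^+)-\lambda'(\tau_m^-)=-2\im\Delta E_m<0,
\end{equation}
\emph{with $\Delta E_m=E_{(m+1)/\tau_m}-E_{m/\tau_m}$.}

\emph{(iii) For each $m$ there are real $t_N=N\tau_m+o(N)$ and phases $\vartheta_N\in[0,2\pi)$ such that, for every fixed integer $l$, $\mathcal G_N$ has a Fisher zero at}
\begin{equation}\label{zeros}
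t=t_N+\frac{\vartheta_N+(2l+1)\pi}{\Delta E_m}+o(1).
\end{equation}

The effective LCs are thus finite-size roundings of first-order transitions between winding sectors. The sectors play the role that crossing transfer-matrix eigenvalues play in conventional DQPTs \cite{as}. With $D=-1/[2\Lambda''(v)]$, the late cusps take a universal form,
\begin{align}
\tau_m&=\frac{m+1/2}{v}+O(m^{-1}),\nonumber\\
\lambda(\tau_m)&=\frac{1}{8D\tau_m}+O(m^{-2}),\label{late}\\
2\im\Delta E_m&=\frac{v}{D\tau_m}+O(m^{-2}).\nonumber
\end{align}
The first line recovers the spacing $N/v$ estimated in Ref.~\cite{fu} as a large-$m$ limit. The other two show that wavepacket broadening weakens the cusps as $1/m$, but never smooths them once $N\to\infty$.

\section{Illustrations in the symplectic HN model}
The model of Refs.~\cite{okss,fu} is
\begin{equation}\label{hs}
H_s(k)=2t_h\cos k-2(\Delta\sigma_x+ig\sigma_z)\sin k,
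\end{equation}
with $\T=\sigma_y$. Take $t_h>0$ and $\mu=\sqrt{g^2-\Delta^2}>0$. Then (A) holds with $k_*=-\pi/2$, $v_0=2t_h$, and $\gamma_0=2\mu$. Since $P_++P_-=1$, a single-site excitation satisfies (B) unless its spinor is an eigenvector of $P_+$.

In the clean model the threshold $\tau_{\min}$ can be removed. Let $\mu<t_h$, and set $v_c=2\sqrt{t_h^2-\mu^2}$ and $\tanh h=\mu/t_h$. For any single-site excitation, $\lambda_N(N\tau)$ converges in measure on bounded intervals of $\tau>0$ to Eq.~\eqref{rate}, with $v=2t_h$, $\gamma=2\mu$, and
\begin{equation}\label{exact}
\Lambda(w)=\begin{cases}
hw,&0\le w\le v_c,\\
w(h-\alpha+\tanh\alpha),&w=v_c\cosh\alpha,
\end{cases}
\end{equation}
where $\alpha>0$. We use convergence in measure because sectors with $w<v_c$ oscillate. There is one cusp for every $m\ge0$, and $D=\mu$. The cusp times are
\begin{equation}\label{early}
\tau_m=\frac{m+1}{v_c\cosh\alpha_m},\qquad
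\alpha_m-\tanh\alpha_m=\frac{h}{m+1},
\end{equation}
whenever $m\cosh\alpha_m\le m+1$, and otherwise follow from Eq.~\eqref{tie}. For the parameters of Ref.~\cite{fu}, $t_h=2$, $g=0.8$, and $\Delta=0.1$, Eq.~\eqref{early} gives $\tau_{0,1,2}\approx0.141$, $0.367$, $0.607$. The channel centers reach the far side of the ring at $0.125$, $0.375$, $0.625$. The two sets differ even as $N\to\infty$, because the cusps are set by the asymmetric tails of the channels.

The same model shows that the sign $\T\T^*=-1$ is essential. At $\Delta=0$, $H_s$ also obeys the first relation in Eq.~\eqref{atrs} with $\T=\sigma_x$, for which $\T\T^*=+1$. The on-site perturbation
\begin{equation}\label{counter}
V(x,x)=i\varepsilon(-1)^x\sigma_x
\end{equation}
preserves this ordinary reciprocity and breaks ATRS. For a spin-up single-site excitation and $N$ divisible by four, it gives $\lambda_N(N\tau)\to0$ for every $\varepsilon>0$ and $\tau>0$ (Sec.~\ref{s5}). Reciprocity alone therefore does not protect the cusps.

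\section{Discussions and Conclusions}
We have shown that the $\mathbb{Z}_2$ skin channels are stable against all sufficiently weak finite-range perturbations that preserve ATRS. Their circulation yields a self-averaging rate function with an infinite sequence of genuine cusps. The limit is taken at fixed $t/N$, so these singularities remain distinct from DQPTs at fixed $t$.

The constants $\varepsilon_0$ and $\tau_{\min}$ are not optimized, and our proofs do not cover strong or unbounded disorder, or several equally amplified pairs. At an open end that preserves ATRS, $W$ vanishes, so a stationary wave cannot contain both $\phi^+$ and $\phi^-$. Turning this absence of reflection into a full description of open-boundary dynamics is a natural next step.

\onecolumngrid
\newpage
\begin{center}
\textbf{\large Supplemental Material for ``Disordered $\mathbb{Z}_2$ Skin Channels and Genuine Loschmidt Cusps''}
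\end{center}

Constants $C,c>0$ may change from line to line and depend only on $H_0$, $R$, and $f$. The small parameters are chosen in the order $b,\rho,\delta,\eta,\varepsilon_0$.

\section{Details of the conserved form and the clean chain}\label{s1}
Unitarity and $\T\T^*=-1$ give $\T^T=-\T$, so $(\phi,\psi)=-(\psi,\phi)$. Equation~\eqref{atrs} gives $(H\phi,\psi)=(\phi,H\psi)$. Only sites within distance $R$ of $n$ enter Eq.~\eqref{wronskian}, so for arbitrary sequences
\begin{equation}
(\phi,[H,\Theta_n]\psi)=-([H,\Theta_n]\phi,\psi)=(\psi,[H,\Theta_n]\phi).
\end{equation}
Hence $W$ is symmetric. With $\Pi_n=\Theta_n-\Theta_{n+1}$, its values at $n$ and $n+1$ differ by $(H\phi,\Pi_n\psi)-(\phi,\Pi_nH\psi)$. This vanishes for two solutions at the same energy.

By ATRS, $H_0(k)$ and $H_0(-k)$ have the same spectrum. A simple band at $k=0$ or $\pi$ is therefore even about that point, so $v_0>0$ implies $e^{2ik_*}\ne1$. By (A), the only real zeros of $\det[E_*-H_0(k)]$ are the simple zeros $\pm k_*$. Choose $b>0$ so small that there are no other zeros in $|\im k|\le2b$ and that $e^{b|x|}f\in\ell^2$.

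We have $p'(E_*)=1/v_0$ and $p''(E_*)=-\mathcal E''(k_*)/v_0^3$. We can thus choose $\rho,\beta>0$ such that, on the disk $\mathcal D=\{|E-E_*|\le3\rho\}$, the only zeros of $\det[E-H_0(k)]$ in $|\im k|\le b$ are $\pm p(E)$, the eigenvalue $E$ remains simple there, and
\begin{equation}\label{pbounds}
|\im p|\le b/4,\qquad e^{2ip}\neq1,\qquad \re p'>0,\qquad \im p''\ge2\beta .
\end{equation}
Take $u^\pm(E)$ analytic on $\mathcal D$. By ATRS, $(u^-)^T\T^{-1}$ is a left eigenvector of $H_0(p)$. Since the eigenvalue is simple, we may normalize $(u^-)^T\T^{-1}u^+=1$. At $E_*$ this gives $P_\pm=\pm u^\pm(u^\mp)^T\T^{-1}$.

For the Bloch waves $\chi^\pm(x)=e^{\pm ipx}u^\pm$ and $V=0$,
\begin{equation}\label{cleanW}
W(\chi^\pm,\chi^\pm)=0,\qquad
W(\chi^-,\chi^+)=-i(u^-)^T\T^{-1}H_0'(p)u^+=-i/p'(E).
\end{equation}
The first identity holds because shifting $n$ multiplies a conserved quantity by $e^{\pm2ip}\ne1$. The second uses $\sum_x[\Theta_n(x+r)-\Theta_n(x)]=r$.

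The $\mathbb{Z}_2$ invariant \cite{ksus,okss} is defined by
\begin{equation}
(-1)^{\nu(E)}=\frac{\mathrm{Pf}[(H_0(\pi)-E)\T]}{\mathrm{Pf}[(H_0(0)-E)\T]}
\exp\Big\{-\frac12\int_0^\pi d\log\det[(H_0(k)-E)\T]\Big\}.
\end{equation}
It is locally constant off the spectrum and vanishes as $E\to i\infty$, so $\nu=0$ for $\im E>\gamma_0$. When $E$ moves down through $E_*$, exactly one simple zero of the determinant crosses the segment $0<k<\pi$. The integral jumps by $\pm2\pi i$ while the Pfaffians are continuous. Hence $\nu=1$ just below $E_*$.

\section{Exact decoupling of the Kramers waves}\label{s2}
We prove Theorem 1(i) for all $E\in\mathcal D$ by a Lyapunov-Perron construction, which does not require invertible hopping matrices. Let $X=e^{b|x|}\ell^2$ and $X'=e^{-b|x|}\ell^2$ with their weighted norms. They are dual under $(\cdot,\cdot)$. Write $\Theta=\Theta_0$.

\subsection{The space of slowly growing solutions}
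The operator $E-H_0$ is invertible on $e^{\pm bx}\ell^2\subset X$, with inverse
\begin{equation}
G_\pm(x,y)=\int_{-\pi\mp ib}^{\pi\mp ib}\frac{dk}{2\pi}\,e^{ik(x-y)}[E-H_0(k)]^{-1}.
\end{equation}
Thus $\Gamma_0=G_+\Theta+G_-(1-\Theta)$ is a bounded right inverse of $E-H_0$ on $X$, analytic in $E$.

Suppose $\phi\in X$ solves $(E-H_0)\phi=0$. Then $j=(E-H_0)\Theta\phi=-(E-H_0)(1-\Theta)\phi$ has finite support, and $\phi=(G_+-G_-)j$. By the residue theorem this is a combination of $\chi^+$ and $\chi^-$. These two waves therefore span the kernel of $E-H_0$ in $X$.

The norm of $V$ on $X$ is $O(\varepsilon)$. For small $\varepsilon$, Neumann series define
\begin{equation}
\Gamma=\Gamma_0(1-V\Gamma_0)^{-1},\qquad \Omega=(1-\Gamma_0V)^{-1}=1+O(\varepsilon).
\end{equation}
The operator $\Gamma$ is a right inverse of $E-H$. Since $E-H=(E-H_0)(1-\Gamma_0V)$, the kernel $\mathcal S$ of $E-H$ in $X$ is two dimensional, with basis $\Omega\chi^\pm$.

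\subsection{Null lines and local momenta}
In this basis, $W$ differs from Eq.~\eqref{cleanW} by $O(\varepsilon)$. It is therefore nondegenerate and has exactly two null lines. The condition that $\Omega(\chi^\pm+z_\pm\chi^\mp)$ be null is a quadratic equation for $z_\pm$. Its constant and quadratic coefficients are $O(\varepsilon)$, and its linear coefficient is $-2i/p'+O(\varepsilon)$. It has a simple root $z_\pm=O(\varepsilon)$, analytic in $E$. After rescaling the second solution by $1+O(\varepsilon)$, we obtain $\phi^\pm=\chi^\pm+O(\varepsilon)$ in $X$ with
\begin{equation}\label{nullW}
W(\phi^\pm,\phi^\pm)=0,\qquad W(\phi^-,\phi^+)=-i/p'.
\end{equation}

Repeat the construction with the origin moved to $n$. This gives solutions $\phi_n^\pm$ that obey Eq.~\eqref{nullW} and
\begin{equation}\label{centered}
\phi_n^\pm(x)=\chi^\pm(x-n)+O(\varepsilon e^{b|x-n|}),
\end{equation}
uniformly in $n$. Moving the origin changes neither the set $X$, nor $\mathcal S$, nor $W$. Hence $\phi_n^+$ is proportional to $\phi_{n+1}^+$ or to $\phi_{n+1}^-$. On two neighboring sites, $\chi^+$ and $\chi^-$ are linearly independent because $e^{2ip}\ne1$. For small $\varepsilon$, Eq.~\eqref{centered} then excludes the second option and yields
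\begin{equation}
\phi_n^+=e^{ik_n}\phi_{n+1}^+,\qquad k_n=p+O(\varepsilon),
\end{equation}
with $k_n$ analytic in $E$. The normalization in Eq.~\eqref{nullW} forces $\phi_n^-=e^{-ik_n}\phi_{n+1}^-$. Iterating, and setting $u_x^\pm=\phi_x^\pm(x)$, proves Eq.~\eqref{waves}. We take $\varepsilon_0$ so small that $|\im k_n|\le b/2$, which gives $\|\phi^\pm(x)\|\le Ce^{b|x|/2}$.

\subsection{Locality}
Let $V$ and $\tilde V$ agree within distance $L$ of the origin. We have $\Omega-\tilde\Omega=\Omega\Gamma_0(V-\tilde V)\tilde\Omega$. The vectors $\tilde\Omega\chi^\pm$ are combinations of $\tilde\phi^\pm$ with bounded coefficients, so they grow at most as $e^{b|x|/2}$. It follows that $\|(\Omega-\tilde\Omega)\chi^\pm\|_X\le Ce^{-bL/2}$. The remaining steps that define $k_0$ are Lipschitz functions of finitely many values of such vectors, for the origins $0$ and $1$. After translation,
\begin{equation}\label{local}
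|k_n-\tilde k_n|\le Ce^{-bL/2}\quad\text{if $V$ and $\tilde V$ agree within distance $L$ of $n$.}
\end{equation}

\section{Derivations of the disordered $\mathbb{Z}_2$ skin channels}\label{s3}
\subsection{Continuation of the resolvent}
With $A^\pm=\pm p'(\phi^\mp,f)$, set
\begin{equation}
\tilde f=f-iA^+[H,\Theta]\phi^++iA^-[H,\Theta]\phi^-\in X'.
\end{equation}
Equation~\eqref{nullW} gives $(\phi^\pm,\tilde f)=0$, so $\tilde f$ annihilates $\mathcal S$. Define $\xi_{\rm loc}\in X'$ by $(\phi,\xi_{\rm loc})=(\Gamma\phi,\tilde f)$ for all $\phi\in X$. It is bounded and analytic on $\mathcal D$. Since $\Gamma(E-H)\phi-\phi\in\mathcal S$,
\begin{equation}
(\phi,(E-H)\xi_{\rm loc})=(\Gamma(E-H)\phi,\tilde f)=(\phi,\tilde f),
\end{equation}
so $(E-H)\xi_{\rm loc}=\tilde f$. Using $(E-H)\Theta\phi^\pm=-[H,\Theta]\phi^\pm$, we find that
\begin{equation}\label{resolvent}
\xi=-iA^+\Theta\phi^+-iA^-(1-\Theta)\phi^-+\xi_{\rm loc}
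\end{equation}
solves $(E-H)\xi=f$.

We will also need $a(E)=\sum_\pm A^\pm\braket{f|\phi^\pm}$. At $V=0$ and $E=E_*$,
\begin{equation}
A^\pm u^\pm=v_0^{-1}P_\pm\hat f(\pm k_*),\qquad
a=v_0^{-1}\sum_\pm\hat f(\pm k_*)^\dagger P_\pm\hat f(\pm k_*).
\end{equation}
These are nonzero by (B), and we take $\rho$ so small that the clean values stay nonzero on $\mathcal D$. Disorder changes them by $O(\varepsilon)$. Thus $|A^\pm|$ and $|a|$ are bounded above and below, uniformly in $V$.

\subsection{Contour representation}
Let $Q=\{|\re(E-E_*)|\le\rho,\ |\im(E-E_*)|\le\delta\}$. Let $\mathcal P$ be the path from its lower left to its lower right corner along the left, top, and right sides. By Eq.~\eqref{pbounds}, $\im p(E_*+y)\ge\beta y^2$ for real $|y|\le\rho$, and $\im p$ increases with $\im E$. Put $\beta_1=\beta\rho^2/2$. Choose $\delta\le\min(\rho,\beta_1v_0/4)$ so small that $\im p>\beta_1$ on the vertical sides of $Q$, and that all points of the clean spectrum with $\im E\ge\gamma_0-\delta$ have $|\re(E-E_*)|<\rho$. The latter is possible by (A) and compactness.

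Let $\mathcal C$ be the boundary of the union of $Q$ with a large rectangle whose top side lies on $\im E=\gamma_0-\delta$. The clean resolvent is bounded on and outside $\mathcal C$. The same then holds for $H$ when $\varepsilon$ is small. It also holds for $e^{c|x|}He^{-c|x|}=H+O(c)$ when $c$ is small, which is the Combes-Thomas argument \cite{ct}. Hence $(E-H)^{-1}f$ is $O(e^{-c|x|})$ on $\mathcal C$, and
\begin{equation}
\psi(t)=\frac1{2\pi i}\oint_{\mathcal C}dE\,e^{-iEt}(E-H)^{-1}f .
\end{equation}

On $\mathcal P$, $\im p$ has a positive minimum, so $\im k_n\ge c$ for small $\varepsilon$. There $\xi\in\ell^2$, and therefore $\xi=(E-H)^{-1}f$. The integral of $\xi_{\rm loc}$ can be moved to the bottom side of $Q$. The rest of $\mathcal C$ already has $\im E\le\gamma_0-\delta$. We obtain
\begin{equation}\label{rep}
\psi(x,t)=\int_{\mathcal P}\frac{dE}{2\pi}\,e^{-iEt}A^\pm\phi^\pm(x)+O\big(e^{(\gamma_0-\delta)t-c|x|}\big),
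\end{equation}
with the upper sign for $x\ge0$ and the lower sign for $x<0$.

\subsection{Uniform saddle-point estimate}
\noindent\textbf{Lemma.} \emph{Let $K$ and $F$ be analytic on $\mathcal D$, with $|K-p|\le C\varepsilon$ and $\|F\|\le C$. For $w\ge0$ and $t\ge1$, let $I=\int_{\mathcal P}\frac{dE}{2\pi}F(E)e^{it[wK(E)-E]}$. For small $\eta$, and then small $\varepsilon_0$, the following estimates hold uniformly. If $|w-v_0|\le\eta$, then $wK'(E)=1$ has a unique root $E_w\in Q$, and}
\begin{equation}\label{saddle}
I=\frac{e^{it[wK(E_w)-E_w]}}{\sqrt{-2\pi i\,twK''(E_w)}}\big[F(E_w)+O(t^{-1})\big],\qquad
\Lambda_K(w):=\im[E_w-wK(E_w)]\ge\gamma_0-\frac\delta2 .
\end{equation}
\emph{If $|w-v_0|\ge\eta$, then $\|I\|\le Ce^{t[\gamma_0-c(1+w)]}$, with $c$ independent of $\varepsilon_0$.}

\medskip\noindent\emph{Proof.} By Cauchy's estimates, the derivatives of $K-p$ are $O(\varepsilon)$ on $Q$. So $\im K''\ge\beta$ on $Q$, and $\im K\ge\beta_1$ on its vertical sides. The exponential has modulus $e^{tM}$, where $M=\im E-w\im K$.

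Let $|w-v_0|\le\eta\le v_0/2$. Since $Q$ is convex and $\im K''>0$, $K'$ is injective on $Q$. Rouch\'e's theorem gives a root $E_w=E_*+O(\eta+\varepsilon)$, so $\Lambda_K(w)=\gamma_0+O(\eta+\varepsilon)$. Lower the top side of $\mathcal P$ until it passes through $E_w$. On the vertical parts, $M\le\gamma_0+\delta-\beta_1v_0/2\le\gamma_0-\delta$. On the horizontal part, $M(E_w+y)\le\Lambda_K(w)-w\beta y^2/2$. Laplace's method gives Eq.~\eqref{saddle}. Its error is uniform because this Gaussian bound and all derivative bounds are uniform.

Now let $|w-v_0|\ge\eta$, so that $|w-v_0|\ge c_1(1+w)$ with $c_1=\eta/(1+v_0+\eta)$. For real $s$ with $|s|\le\delta$, consider $y\mapsto\im p(E_*+y+is)$. At $y=0$ it has value $s/v_0+O(s^2)$ and slope $O(s)$, and its second derivative is at least $2\beta$. It is therefore at least $s/v_0-Cs^2$. Put the top side of $\mathcal P$ at height $\gamma_0+s$, with $s=s_0\,\mathrm{sgn}(w-v_0)$. If $\varepsilon\le s_0^2$, then on this side
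\begin{equation}
M\le\gamma_0-\frac{s_0}{v_0}|w-v_0|+Cs_0^2w\le\gamma_0-\Big(\frac{c_1s_0}{v_0}-Cs_0^2\Big)(1+w).
\end{equation}
Fix $s_0\le\delta$ so small that the bracket is positive. On the vertical parts, $M\le\gamma_0-s_0-w\beta_1$ for $w<v_0$, and $M\le\gamma_0+\delta-w\beta_1\le\gamma_0-\delta-w\beta_1/2$ for $w>v_0$. This proves the second estimate. \hfill$\square$
\medskip

Applying the Lemma to Eq.~\eqref{rep}, with $w=|x|/t$, $K=K_x$, and $F=A^\pm u_x^\pm$, proves Theorem 1(ii). At $x=0$ one may take $K=p$.

\subsection{Ergodic disorder}
By construction and Eq.~\eqref{local}, $k_n(E)$ is a fixed bounded continuous function of the sequence $\omega$ shifted by $n$. Birkhoff's theorem gives $K_x(E)\to\kappa(E)$ as $x\to\pm\infty$, almost surely, on a countable dense set of $E$. Vitali's theorem makes the convergence locally uniform inside $\mathcal D$. From now on we fix a sample with this property. Then $\Lambda_{K_x}\to\Lambda_\kappa=\Lambda$ uniformly, which proves Eq.~\eqref{ldp}.

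Differentiating Eq.~\eqref{Lambda} gives
\begin{equation}\label{derivs}
\Lambda'(w)=-\im\kappa(E_w),\qquad
\Lambda''(w)=-\frac{\im\kappa''(E_w)}{w^3|\kappa''(E_w)|^2}\le-c,\qquad
\Lambda-w\Lambda'=\im E_w .
\end{equation}
Moreover, $\Lambda(v_0)=\gamma_0+O(\varepsilon)$ and $\Lambda'(v_0)=O(\varepsilon)$. Thus $\Lambda$ has an interior maximum $\gamma=\gamma_0+O(\varepsilon)$ at $v=v_0+O(\varepsilon)$, where $\kappa(E_v)$ is real. All remainders above are $O(e^{(\gamma_0-c_2)t})$ for some $c_2>0$ independent of $\varepsilon_0$. We finally decrease $\varepsilon_0$ so that $\gamma>\gamma_0-c_2/2$ and $|v-v_0|<\eta/2$.

\section{Derivations of the rate function and Fisher zeros}\label{s4}
\subsection{Winding expansion}
Repeat the disorder of the ring periodically on the infinite chain. The result obeys ATRS and has strength at most $\varepsilon$, so Theorem 1 applies with constants independent of $N$. In this section $\psi$, $\phi^\pm$, $k_n$, $K_x$, $A^\pm$, and $a$ refer to this periodic sample. The ring state is $\Psi(x,t)=\sum_m\psi(x+mN,t)$. Both $k_n$ and $u_n^\pm$ are periodic, so
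\begin{equation}\label{floquet}
\phi^\pm(x+N)=e^{\pm iN\kappa_N}\phi^\pm(x),\qquad \kappa_N=\frac1N\sum_{-N/2<n\le N/2}k_n .
\end{equation}
By Eq.~\eqref{local}, periodization changes $k_n$ by $O(e^{-b(N/2-|n|)/2})$ for $|n|\le N/2$, and these changes have a bounded sum. Together with the ergodic theorem and periodicity, this gives
\begin{equation}\label{ringerg}
\kappa_N\to\kappa,\qquad xK_x=x\kappa+o(N+|x|),
\end{equation}
as $N\to\infty$, uniformly in $x$ and locally uniformly in $E$.

Insert Eq.~\eqref{rep} into $\mathcal G_N(t)=\sum_{m,x}f(x)^\dagger\psi(x+mN,t)$. The sums converge absolutely on $\mathcal P$, and the remainders add up to $O(e^{(\gamma_0-\delta)t})$. Now use $A^+\phi^+$ for all $x$ when $m>0$, use $A^-\phi^-$ for all $x$ when $m<0$, and drop $m=0$. Since $\|f(x)\|\le Ce^{-b|x|}$ and $\|\phi^\pm(x)\|\le Ce^{b|x|/2}$, this changes the coefficient of $e^{-iEt}$ in the $m$th integral by an analytic function of size $O(e^{-b|m|N})$ on $Q$. These changes can be integrated along the bottom side of $Q$, where they also add up to $O(e^{(\gamma_0-\delta)t})$. By Eq.~\eqref{floquet}, the terms $m$ and $-m$ then combine:
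\begin{equation}\label{winding}
\mathcal G_N(t)=\sum_{m\ge1}I_m(t)+O\big(e^{(\gamma_0-\delta)t}\big),\qquad
I_m(t)=\int_{\mathcal P}\frac{dE}{2\pi}\,a(E)\,e^{imN\kappa_N(E)-iEt}.
\end{equation}

Set $t=N\tau$ and apply the Lemma with $w=m/\tau$. Terms with $|m/\tau-v_0|>\eta$ add up to $O(e^{(\gamma_0-c_2)t})$. For the finitely many other terms, the two-sided bound on $|a|$ gives
\begin{equation}\label{sector}
|I_m(N\tau)|=e^{N\tau\Lambda(m/\tau)+o(N)}.
\end{equation}
By concavity, the largest exponent belongs to $\lfloor v\tau\rfloor$ or $\lfloor v\tau\rfloor+1$. Both have $|m/\tau-v|\le1/\tau$. Choose $\tau_{\min}$ so that, for $\tau\ge\tau_{\min}-1/v$, both lie in the window and satisfy $\Lambda(m/\tau)\ge\gamma-C/\tau^2>\gamma_0-c_2$. Unless their exponents coincide, one term then dominates Eq.~\eqref{winding} exponentially.

\subsection{Normalization}
We claim that $\|\Psi(N\tau)\|=e^{N\tau\gamma+o(N)}$. The upper bound follows from $\|\Psi(t)\|\le\sum_x\|\psi(x,t)\|$, Theorem 1, and Eq.~\eqref{ringerg}.

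For the lower bound we must exclude cancellation between the channels. Recall that $\kappa(E_v)$ is real and $\kappa'(E_v)\ne0$. Choose integers $j_N$ with $2\pi j_N/N\to\kappa(E_v)$. By Hurwitz's theorem there are energies $E^{(N)}\to E_v$ with $N\kappa_N(E^{(N)})=2\pi j_N$. This is the analog of the quantization condition of the disordered HN ring \cite{gk}. At $E^{(N)}$, the wave $\phi^-$ is an eigenstate of the ring. Its norm is $e^{o(N)}$ by Eq.~\eqref{ringerg}. Pairing over one period gives
\begin{equation}
(\phi^-,\Psi(t))_{\rm ring}=e^{-iE^{(N)}t}(\phi^-,f)=e^{-iE^{(N)}t}A^+/p' .
\end{equation}
Since $\im E^{(N)}\to\im E_v=\gamma$ and $|A^+|\ge c$, the Cauchy-Schwarz inequality proves the claim. Combining it with Eq.~\eqref{sector} and $\|\Psi(0)\|\to\|f\|$ yields Eq.~\eqref{rate}.

\subsection{Cusps and zeros}
As $\tau$ runs from $m/v$ to $(m+1)/v$, $\Lambda(m/\tau)$ decreases strictly from $\gamma$, while $\Lambda((m+1)/\tau)$ increases strictly to $\gamma$. They cross exactly once. Also, $\lambda$ vanishes only when $j/\tau=v$ for an integer $j$. By Eq.~\eqref{derivs},
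\begin{equation}
\frac{d}{d\tau}\big[\tau\Lambda(j/\tau)\big]=\im E_{j/\tau},\qquad
\frac{d}{dw}\im E_w=-w\Lambda''(w)>0 .
\end{equation}
This gives Eq.~\eqref{jump} and completes parts (i) and (ii) of Theorem 2.

For Eq.~\eqref{late}, let $d_1=v-m/\tau_m$ and $d_2=(m+1)/\tau_m-v$, so that $d_1+d_2=1/\tau_m$. Inserting $\Lambda(v+d)=\gamma-d^2/(4D)+O(d^3)$ into Eq.~\eqref{tie} gives $d_{1,2}=1/(2\tau_m)+O(\tau_m^{-2})$. The first two lines of Eq.~\eqref{late} follow. Integrating $-w\Lambda''(w)$ from $v-d_1$ to $v+d_2$ gives the third.

By Eq.~\eqref{sector} and continuity in $t$, there are real $t_N=N\tau_m+o(N)$ at which $I_{m+1}/I_m=e^{i\vartheta_N}$ has unit modulus. Replacing $t_N$ by $t_N+z$, with $z$ complex and bounded, multiplies all integrands by the bounded analytic factor $e^{-iEz}$. The estimates above remain valid, and the Lemma gives, locally uniformly in $z$,
\begin{equation}
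\frac{\mathcal G_N(t_N+z)}{I_m(t_N)}=e^{-iE_{m/\tau_m}z}\big[1+e^{i\vartheta_N-i\Delta E_mz}\big]+o(1).
\end{equation}
The bracket has simple zeros at $z=[\vartheta_N+(2l+1)\pi]/\Delta E_m$. Rouch\'e's theorem proves part (iii).

\section{Explicit calculations for the symplectic HN model}\label{s5}
\subsection{Clean rate function}
Since $(\Delta\sigma_x+ig\sigma_z)^2=-\mu^2$, we have $\Delta\sigma_x+ig\sigma_z=i\mu(P_+-P_-)$ and $H_s(k)=\sum_\pm v_c\cos(k\pm ih)P_\pm$. Shifting the momentum contour in each term, which is the spin-dependent imaginary gauge transformation \cite{okss}, gives the propagator $(-i)^xJ_x(v_ct)\sum_\pm e^{\pm hx}P_\pm$ from $0$ to $x$. Here $J_x$ is a Bessel function, and $(-i)^xJ_x$ is even in $x$. For any normalized single-site spinor $\zeta$,
\begin{equation}
\mathcal G_N(t)=J_0(v_ct)+2\sum_{m\ge1}(-i)^{mN}\cosh(hmN)J_{mN}(v_ct).
\end{equation}
In momentum space, $\|\Psi(t)\|\le Ce^{2\mu t}$. At least one $P_\pm\zeta$ is nonzero, and the allowed momentum closest to the corresponding $\pm k_*$ gives a matching lower bound. Hence $\|\Psi(N\tau)\|=e^{2\mu N\tau+o(N)}$.

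We use the standard estimates \cite{dlmf}, valid locally uniformly for $\alpha>0$ and $0<\theta<\pi/2$,
\begin{align}
J_n(n\,\mathrm{sech}\,\alpha)&=\frac{e^{-n(\alpha-\tanh\alpha)}}{\sqrt{2\pi n\tanh\alpha}}\big[1+O(n^{-1})\big],\nonumber\\
J_n(n\sec\theta)&=\sqrt{\frac2{\pi n\tan\theta}}\Big\{\cos\big[n(\tan\theta-\theta)-\tfrac\pi4\big]+O(n^{-1})\Big\}.
\end{align}
We also use $J_0(y)=\sqrt{2/\pi y}\,[\cos(y-\pi/4)+O(1/y)]$ and $|J_n(y)|\le(y/2)^n/n!$ for $y>0$. The last bound makes all but finitely many $m$ negligible for bounded $\tau$. Each remaining term has the exponent $N\tau\Lambda(m/\tau)$, with $\Lambda$ given by Eq.~\eqref{exact}.

This $\Lambda$ is concave, with $\Lambda'=h$ below $v_c$ and $\Lambda'=h-\alpha$ above. It increases strictly up to its maximum $2\mu$ at $w=2t_h$ and decreases strictly afterwards. Equation~\eqref{tie} thus has one root in each interval between revivals, including the first.

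Take a compact $\tau$ interval that avoids these roots and the points $m/v_c$. One $m$ has the strictly largest exponent throughout it. If $m/\tau>v_c$, Eq.~\eqref{rate} follows pointwise. Otherwise that term carries a cosine whose phase has $\tau$ derivative $N\sqrt{v_c^2-m^2/\tau^2}$. The cosine exceeds $N^{-1/2}$ in modulus outside a set of measure $O(N^{-1/2})$, which proves convergence in measure.

Finally, $\Lambda-w\Lambda'$ vanishes for $w\le v_c$ and equals $\sqrt{w^2-v_c^2}$ for $w>v_c$. Since $(m+1)/\tau_m>2t_h>v_c$, the slope of $\lambda$ jumps at every $\tau_m$. When $m/\tau_m\le v_c$, Eq.~\eqref{tie} reads $mh=(m+1)(h-\alpha+\tanh\alpha)$, which is Eq.~\eqref{early}.

\subsection{Reciprocal breaking of ATRS}
Take $\Delta=0$, $g>0$, and $N$ divisible by four. The perturbation in Eq.~\eqref{counter} couples $(k,\uparrow)$ only to $(k+\pi,\downarrow)$, through the block
\begin{equation}
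-2ig\sin k+\begin{pmatrix}2t_h\cos k&i\varepsilon\\ i\varepsilon&-2t_h\cos k\end{pmatrix}.
\end{equation}
For a spin-up single-site excitation,
\begin{equation}
\re\mathcal G_N(t)=\frac1N\sum_ke^{-2gt\sin k}\cos\Big(t\sqrt{4t_h^2\cos^2k-\varepsilon^2}\Big)\ge e^{2gt}\Big(\frac{\cosh\varepsilon t}{N}-1\Big).
\end{equation}
Here we kept the term $k=-\pi/2$ and bounded every other cosine below by $-1$. The anti-Hermitian part of $H$ has norm at most $2g+\varepsilon$, so $\|\Psi(t)\|\le e^{(2g+\varepsilon)t}$. The normalized overlap at $t=N\tau$ therefore has modulus between $1/(2N)-e^{-\varepsilon N\tau}$ and $1$. Hence $\lambda_N(N\tau)\to0$.

\end{document}
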